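\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\subsect}[1]{\begin{center}{\it #1}\end{center}}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title{\Large\bf Quadratic parameterizations of the Chazy equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent All homogeneous quadratic differential systems in three variables are determined
for which a linear combination $y$ of the variables gives the general solution of an
equation $y'''=Ayy''+By'^2+Cy^2y'+Dy^4$. A generic equation of this class admits exactly 20
such systems. The Chazy equation $y'''=2yy''-3y'^2$ admits exactly 19: the seven
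Darboux-Halphen systems of Chakravarty and Ablowitz, and twelve others, which are solved
through Ramanujan's Eisenstein series and the null theta functions. The Chazy XII equation
with $k>6$ admits exactly 29.
\end{abstract}

\sect{1. Introduction}

In his memoir of 1911 on third order equations with fixed critical points,
J. Chazy~\cite{Chazy} was led to the scale invariant equations
\begin{equation}\label{class}
y'''=Ayy''+By'^2+Cy^2y'+Dy^4\,,\qquad A,B,C,D\in\C\,,
\end{equation}
now called the Chazy class (see~\cite{Cosgrove,Maier}). Its best known members are
\begin{equation}\label{xii}
y'''-2yy''+3y'^2=K(6y'-y^2)^2\,,\qquad K=\frac{4}{36-k^2}\,.
\end{equation}
This is the Chazy XII equation for finite $k$, and the Chazy equation for $k=\infty$. The
latter is solved by $y=\pi iP(e^{2\pi iz})$, where $P$ is the first of Ramanujan's Eisenstein
series~\cite{Ramanujan}. Chazy observed that it is also solved by $y=2(w_1+w_2+w_3)$ when
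the $w_i$ satisfy the Darboux-Halphen system~\cite{Halphen}
\begin{equation}\label{dh}
w_1'=w_1(w_2+w_3)-w_2w_3\qquad\text{(and cyclically)}.
\end{equation}
Adding one and the same quadratic form in the differences $w_i-w_j$ to the three right-hand
sides produces the three-parameter generalized Darboux-Halphen (gDH) system, which is
integrated by Schwarz triangle functions.

Chakravarty and Ablowitz~\cite{CA} asked which combinations $y=a_1w_1+a_2w_2+a_3w_3$ of gDH
variables satisfy the Chazy equation. Requiring $y$ to be holomorphic in its domain, they
found seven cases up to permutation, and recovered from them Ramanujan's theories of
signatures 2, 3, 4 and 6. Bihun and Chakravarty~\cite{BC} solved the corresponding problem
for Chazy XII, for convex combinations and hyperbolic triangle groups. Further values of $k$
were treated by Randall~\cite{Randall}. Maier~\cite{Maier} studied a seven-parameter
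enlargement of the gDH family with a view to the class \eqref{class}. He also pointed out
that for the general quadratic system in three variables, which has 18 parameters, the cases
in which a component satisfies a scalar equation of low degree had not been characterized.
Some examples outside these families are known. Systems symmetric in the three variables are
discussed in~\cite{BB,Guillot}, and birational transformations of Chazy's equations
in~\cite{Sasano}. Guillot's list of quadratic systems with single-valued
solutions~\cite{Guillot} contains several that are birationally equivalent to equations
\eqref{class}, for instance his systems III, IV, XVII and XXII.

In this paper we solve the problem for {\it all} homogeneous quadratic systems in three
variables and {\it all} equations \eqref{class}. Nothing is assumed about holomorphy,
single-valuedness or projective invariance. The answer (Theorem~\ref{main}) consists of five
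elementary substitutions, together with 18 one-parameter families and 15 isolated systems
which occur only for special equations. For \eqref{xii} it leads to the exact numbers 19 and
29 (Theorem~\ref{count}). The list naturally includes the known examples just mentioned, for
which no priority is claimed.

Section 2 introduces the normal forms and the elementary substitutions. The classification
is carried out in Section 3. In Section 4 it is specialized to \eqref{xii}, and the twelve
systems missing from the list of~\cite{CA} are written out with their solutions.

\sect{2. Quadratic systems and elementary substitutions}

A {\it parameterization} of \eqref{class} will mean a homogeneous quadratic vector field $X$
on $\C^3$ together with a linear form $y$, such that $y$, $y'=Xy$, $y''=X^2y$ are
algebraically independent and \eqref{class} holds identically. The independence says that the
system yields a three-parameter family of solutions. Two parameterizations are identified if
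a linear change of variables carries one pair $(X,y)$ to the other. The {\it degree} $d$ is
the number of points in a generic fiber of the map $(y,y',y''):\C^3\to\C^3$.

For $e\in\C$ put $m=m_e:=y'-ey^2$. Then \eqref{class} becomes
\begin{gather}
m''=\alpha ym'+\beta m^2+\gamma y^2m+\delta y^4\,,\label{meq}\\
\alpha=A-2e\,,\quad \beta=B-2e\,,\quad \gamma=C+2e(A+B)-8e^2\,,\quad
\delta=D+Ce+(2A+B)e^2-6e^3\,.\nonumber
\end{gather}
We call $e$ a {\it root} of the equation if $\delta=0$, that is, if the solutions of
$y'=ey^2$ satisfy \eqref{class}. By \eqref{meq}, $e$ is a root whenever $m_e'$ is a multiple
of $m_e$ in some parameterization.

Two operations turn a parameterization into one of another equation \eqref{class}. The first
multiplies $y$ by a nonzero constant. The second is the {\it shift} $X\to X+\lambda yE$, where
$E$ is the Euler vector field and $\lambda\in\C$ (cf.~\cite[\S2.2]{Guillot}). It replaces
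$y',y''$ by $y'+\lambda y^2$ and $y''+4\lambda yy'+2\lambda^2y^3$. So it preserves the ring
$\C[y,y',y'']$, which is stable under both $X$ and $E$. If $m$ is kept fixed, then
$e\to e+\lambda$, $m'\to m'+2\lambda ym$ and
\begin{equation}\label{shift}
(\alpha,\beta,\gamma,\delta)\to
\big(\alpha+5\lambda,\ \beta+2\lambda,\ \gamma+2\lambda(e-\alpha-2\lambda),\ \delta\big)\,.
\end{equation}
Parameterizations related by these operations are called {\it equivalent}.

\begin{lemma}\label{types}
In suitable linear coordinates $y,u,v$, a parameterization has exactly one of the forms
$$\text{\rm Type 1: } y'=yu\,,\quad \text{\rm Type 2: } y'=ey^2+u^2\,,\quad
\text{\rm Type 3: } y'=u^2+yv\,,\quad \text{\rm Type 4: } y'=ey^2+uv\,.$$
In Types 2 and 4 the number $e$ is uniquely determined.
\end{lemma}
\begin{proof}
The quadratic form $y'$ is not a multiple of $y^2$. Its restriction to $y=0$ has rank 0, 1
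or 2, and completing squares gives Type 1, Type 2 or 3, and Type 4 respectively. In Types 2
and 4, $e$ is the only value at which the rank of $y'-ey^2$ drops. In Type 3 this rank is
always 3.
\end{proof}

\begin{lemma}\label{blow}
Let $y,u,m$ have weights $1,1,2$ and satisfy a polynomial system in which differentiation
raises the weight by one. If the curve $u=m=0$ is invariant, then $y$, $u$ and $v=m/u$ satisfy
a quadratic system.
\end{lemma}
\begin{proof}
Both $u'$ and $m'$ lie in the ideal $(u,m)$, so they become divisible by $u$ when $m=uv$.
Hence $v'=m'/u-vu'/u$ is a quadratic form.
\end{proof}

\begin{proposition}\label{elem}
Let $e$ be a root of \eqref{class} and put $l_e=m_e'/m_e$. Each of the following pairs $(u,v)$
gives, together with $y$, a parameterization of \eqref{class}:
\begin{enumerate}
\item[\rm(i)] $u=y'/y$, $v=(u'-pu^2)/y$, where $p=-1$ or $p=-\frac12$;
\item[\rm(ii)] $u=m_e/y$, $v=l_e$;
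\item[\rm(iii)] $u=\sqrt{m_e}$, $v=l_e$;
\item[\rm(iv)] $u=l_e-\mu y$, $v=m_e/u$, where $\mu^2=(\alpha-e)\mu+\gamma$;
\item[\rm(v)] $u=l_e-2e^*y$, $v=m_{e^*}/u$, where $e^*\ne e$ is another root.
\end{enumerate}
Different choices give different parameterizations. The degree is 2 in {\rm(iii)} and 1
otherwise.
\end{proposition}
\begin{proof}
In terms of $u=y'/y$, equation \eqref{class} reads
\begin{equation}\label{ueq}
u''+3uu'+u^3=y\,[Au'+(A+B)u^2+Cyu+Dy^2]\,.
\end{equation}
With $u'=pu^2+yv$ this expresses $yv'+(p+1)(2p+1)u^3$ as $y$ times a quadratic form, which
proves (i). Next, \eqref{meq} with $\delta=0$ is the system
$$y'=ey^2+m\,,\qquad m'=lm\,,\qquad l'=-l^2+\alpha yl+\beta m+\gamma y^2\,,$$
from which (ii) and (iii) are immediate. The curve $m=l-\mu y=0$ is invariant for $\mu$ as in
(iv). So is the curve $m_{e^*}=l-2e^*y=0$, which is traced by the solutions of $y'=e^*y^2$.
Lemma~\ref{blow} now gives (iv) and (v).

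The systems (i), (ii) are of Type 1, and their coordinates span different subspaces of
$\C(y,y',y'')$. The systems (iii) are of Type 2 and are distinguished by $e$. The systems
(iv), (v) are of Type 4 and are distinguished by the linear factors $u,v$ of
Lemma~\ref{types}.
\end{proof}

These parameterizations will be called {\it elementary}. A generic equation has three roots
and two values of $\mu$ for each, and therefore $2+3+3+6+6=20$ of them.

\sect{3. Classification of the parameterizations}

The four types are now examined in turn.

\subsect{3.1. Types 1 and 2}

In Type 1, the form $u'$ must involve $v$. After a change of $v$, either $u'=q(y,u)+\ell v$
with a nonzero linear form $\ell(y,u)$, or $u'=q(y,u)+v^2$.

If $\ell=y$, we may take $u'=pu^2+yv$. Then \eqref{ueq} at $y=0$ gives $(p+1)(2p+1)=0$, which
is (i). Otherwise we may take $\ell=u-ey$ and $\ell'=\ell v+gy^2$. Modulo $\ell$, the only
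term of \eqref{ueq} containing $v$ is $gy^2v$, so $g=0$. Then $m_e=y\ell$ satisfies
$m_e'=(u+v)m_e$, which is (ii).

If $u'=pu^2+ryu+ty^2+v^2$, then \eqref{ueq} holds for some $B,C,D$ exactly when
$(p+1)(2p+1)=0$ and $2v'=v[(A-r)y-(2p+3)u]$. A shift, with $u$ replaced by $u+\lambda y$,
adds $(p+\frac52)\lambda$ to the coefficient of $yv$ in $v'$. This coefficient can thus be
removed, leaving the systems of degree 2
\begin{equation}\label{T1}
y'=yu\,,\quad u'=pu^2+ryu+ty^2+v^2\,,\quad v'=-(p+\tfrac32)uv\,,\qquad p\in\{-1,-\tfrac12\}\,,
\end{equation}
with $r,t$ arbitrary.

In Type 2 we have $m=u^2$, and \eqref{meq} gives $2u'^2\equiv\delta y^4$ modulo $u$. Hence
$u'=gy^2+uv$ for some linear form $v$, which is independent of $y,u$ because $y''$ is. The
coefficient of $y^2uv$ in \eqref{meq} gives $6g=0$. Therefore $m'=2vm$, which is (iii).

\subsect{3.2. Type 3}

Put $m=y'=u^2+yv$. The monomials $v^j$, $uv^j$ form a basis of $\C[y,u,v]$ over $\C[y,m]$.
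Write
\begin{align*}
u'&=p_0y^2+pm+p_1yu+p_2yv+p_3uv+p_4v^2\,,\\
v'&=q_0y^2+qm+q_1yu+q_2yv+q_3uv+q_4v^2\,.
\end{align*}
Then
$$m'=q_0y^3+hym+(r_1y^2+2pm)u+(r_2y^2+sm)v+r_3yuv+r_4yv^2+2p_4uv^2\,,$$
where $h=2p_1+q$, $s=2p_3+1$, $r_1=2p_0+q_1$, $r_2=q_2-2p_1$, $r_3=2p_2+q_3$ and
$r_4=q_4-2p_3$. The condition to be imposed is $m''-Aym'\in\C[y,m]$. The coefficient of $v^4$
is $2p_4^2$. So $p_4=0$, and the coefficient of $uv^3$ then vanishes. Those of
$yv^3,\,mv^2,\,yuv^2,\,muv$ give
\begin{gather*}
r_4(s+2q_4)=0\,,\qquad s(s+q_4)+r_4=0\,,\\
2r_4(p+q_3)+r_3(s+p_3+q_4)=0\,,\qquad r_3+(5s-1)p+sq_3=0\,.
\end{gather*}
Since $r_4=q_4-s+1$, the first two equations have the solutions
$$(s,q_4,r_4)=(0,-1,0),\quad(\tfrac12,-\tfrac12,0),\quad(1,-\tfrac12,-\tfrac12),\quad(2,-1,-2)\,.$$
If $r_4=0$, the third equation gives $r_3=0$. The substitution $u\to u+\mu y$,
$v\to v-2\mu u-\mu^2y$ preserves $m$, and changes $r_3$ by $-4\mu r_4$ and $p$ by $-\mu s$. We
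use it to make $r_3=0$ when $r_4\neq0$, and $p=0$ when $s=\frac12$. The last two equations
then show that $p=r_3=0$ in every case, and that $q_3=p_2=0$ if $s\ne0$.

With $\sigma=h-A$, the remaining coefficients, of $ymu,\,ymv,\,y^2uv,\,y^2v^2,\,y^3u,\,y^3v$,
give
\begin{align*}
2r_1+sq_1&=0\,, & s(\sigma+h+q_2)+2r_2+2r_4q&=0\,,\\
r_1(s+p_3)+2r_4q_1+r_2q_3&=0\,, & r_4(\sigma+2q_2)+r_2(s+q_4)&=0\,,\\
r_1(\sigma+p_1)+r_2q_1&=0\,, & r_2(\sigma+q_2)+r_1p_2+(s+2r_4)q_0&=0\,.
\end{align*}
If $s=0$ then $r_1=r_2=0$ and $m'\in\C[y,m]$, which is excluded. Otherwise the left column
says that $r_1=q_1=0$, so $u'=u(p_1y+p_3v)$. A shift, with $v$ replaced by $v+\lambda y$, adds
$(1-p_3)\lambda$ to $p_1$, so we may take $p_1=0$. The right column now gives
$q_0=2q_2(q+4q_2)$ for $s=\frac12$, $q_2=0$ for $s=1$, and $q_2=2q$, $q_0=-q^2$ for $s=2$.
Thus $y'=u^2+yv$ and
\begin{equation}\label{T3}
\begin{aligned}
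u'&=-\tfrac14uv\,, & v'&=-\tfrac12v^2+tyv+ry'+2t(r+4t)y^2 && (d=2),\\
\text{or}\quad u'&=0\,, & v'&=-\tfrac12v^2+ry'+ty^2 && (d=4),\\
\text{or}\quad u'&=\tfrac12uv\,, & v'&=-(v-ry)^2+ry' && (d=4),
\end{aligned}
\end{equation}
with $r,t$ arbitrary. In the last system $r$ can be scaled to 0 or 1.

\subsect{3.3. Type 4}

Here $m=uv$, and the general system is
\begin{equation}\label{T4}
\begin{aligned}
y'&=ey^2+uv\,,\\
u'&=u(a_1y+b_1u+c_1v)+g_0y^2+g_1yv+g_2v^2\,,\\
v'&=v(a_2y+b_2u+c_2v)+f_0y^2+f_1yu+f_2u^2\,.
\end{aligned}
\end{equation}
With $a=a_1+a_2$, $b=b_1+b_2$ and $c=c_1+c_2$ one finds
\begin{equation}\label{laurent}
m'=f_2u^3+f_1yu^2+(f_0y^2+bm)u+aym+(g_0y^2+cm)v+g_1yv^2+g_2v^3\,.
\end{equation}
For fixed $y$ and $m$ this is a Laurent polynomial in $u$, since $v=m/u$. Let $d_+$ and $d_-$
be the orders of its poles at $\infty$ and $0$, so that $d=d_++d_-$. Interchanging $u$ and $v$
if necessary, we assume $d_+\ge d_-$.

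Put $\sigma=a-\alpha$. The coefficients of $u^2v^2,\,y^2uv,\,y^4$ in \eqref{meq} merely
determine
\begin{equation}\label{bgd}
\begin{gathered}
\beta=a+2bc+bc_1+cb_2+6f_2g_2\,,\qquad \delta=2f_0g_0\,,\\
\gamma=a(\sigma+e)+f_0(c_1+2c)+g_0(b_2+2b)+4f_1g_1\,.
\end{gathered}
\end{equation}
The coefficients of $u^4,\,yu^3,\,u^3v,\,y^2u^2,\,yu^2v,\,y^3u$ give the conditions
\begin{align}
f_2(3b_1+b)&=0\,,\tag{S1}\\
f_2(3a_1+\sigma)+f_1(2b_1+b)&=0\,,\tag{S2}\\
f_1+f_2(3c_1+2c)+b(b_1+b)&=0\,,\tag{S3}\\
f_1(e+2a_1+\sigma)+f_0(b_1+b)+4f_2g_0&=0\,,\tag{S4}\\
2f_0+2f_1(c_1+c)+5f_2g_1+b(2a_1+a_2+\sigma)&=0\,,\tag{S5}\\
f_0(2e+a_1+\sigma)+3f_1g_0&=0\,.\tag{S6}
\end{align}
The other six conditions (S1$^*$)--(S6$^*$) follow from the interchange $u\leftrightarrow v$,
that is, $f_j\leftrightarrow g_j$, $a_1\leftrightarrow a_2$, $b_1\leftrightarrow c_2$,
$c_1\leftrightarrow b_2$. They hold trivially if $d_-=0$.

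Suppose first that $d=1$. Then $b\neq0$ by (S5), and we rescale $u,v$ so that $b=1$. As
$\delta=0$, $e$ is a root. If $f_0=0$, then $u=l_e-ay$, and \eqref{bgd} shows that we are in
case (iv). If $f_0\neq0$, then (S5) and (S6) give $a+2f_0=2e$. It follows that
$m_{e-f_0}'=(u+2ey)\,m_{e-f_0}$, which is case (v).

From now on $d\geq2$. A shift changes $\sigma$ by $-3\lambda$, so we take $\sigma=0$.
Rescaling $u$, $v$ and $y$ multiplies $b,c,f_2,g_2$ by $\lambda,\mu,\lambda^2/\mu,\mu^2/\lambda$
with $\lambda,\mu\ne0$ arbitrary, and this will be used to normalize them. If $d_+\le2$, the
conditions (S1)--(S5) are equivalent to $b\neq0$ together with
\begin{align}
d_+=1:&\quad b_1=-b\,,\quad f_0=-\tfrac12b(2a_1+a_2)\,;\label{d1}\\
d_+=2:&\quad b_1=-\tfrac12b\,,\quad f_1=-\tfrac12b^2\,,\quad f_0=b(e+2a_1)\,,\quad
2e+6a_1+a_2=b(c_1+c)\,.\label{d2}
\end{align}
If $d_+=3$ we take $f_2=1$ and write $b=3\xi$. Then (S1)--(S3) read
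\begin{equation}\label{d3}
b_1=-\xi\,,\qquad f_1=-3c_1-2c-6\xi^2\,,\qquad a_1=-\tfrac13\xi f_1\,,
\end{equation}
and (S5) determines $f_0$, while (S4) and (S6) remain. The same holds for $d_-$ after the
interchange. There are eight cases.

\medskip
{\it Case $(d_+,d_-)=(1,1)$}:\, Take $b=c=2$. What remains is $(2a_1+a_2)(2e+a_1)=0$ and
$(a_1+2a_2)(2e+a_2)=0$. Up to the interchange, $(a_1,a_2)$ is $(0,0)$, $(-2e,e)$ or
$(-2e,-2e)$.

{\it Case $(2,0)$}:\, Take $b=2$. What remains is $(e+2a_1)(2e+a_1)=0$.

{\it Case $(2,1)$}:\, Take $b=2$. Then $2e+6a_1+a_2=6c\ne0$, $g_0=-\frac12c(a_1+2a_2)$,
$(e+2a_1)(2e+a_1)=3g_0$ and $g_0(2e+a_2)=0$. If $g_0=0$, then $a_2=-\frac12a_1$, and $e$ is
$-2a_1$ or $-\frac12a_1$. Otherwise $a_2=-2e$, $c=a_1$ and $4e^2-2ea_1+7a_1^2=0$. Up to
scaling there are four solutions.

{\it Case $(2,2)$}:\, Take $b=c=6$. The last equation of \eqref{d2} and its counterpart give
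$a_1=a_2$ and $2e+7a_1=90$. Both (S6) and (S6$^*$) become $(e+2a_1)(2e+a_1-54)=0$.

{\it Case $(3,0)$}:\, If $\xi=0$, then $a_1=0$, $f_1=-3c_1$, $f_0=3c_1^2$, and (S4), (S6)
reduce to $ec_1=0$. Otherwise take $\xi=1$ and write $f_1=-6t$. Then (S4) and (S5) give
$f_0=3t(e+4t)$ and $a_2=-2t(e+6)$, and (S6) becomes $t(e+t)(e+4t)=0$.

{\it Case $(3,1)$}:\, Here $c\neq0$, $f_1=-8c-6\xi^2$, $f_0=-3cf_1-\frac32\xi(2a_1+a_2)$ and
$g_0=-\frac12c(a_1+2a_2)$. If $g_0\neq0$, then $a_2=-2e$ by (S6$^*$). Now (S4) reduces to
$\xi^2a_1=0$, so that $a_1=0$ and $g_0=2ce$. Then (S6) reduces to $\xi e^2=0$, so that
$\xi=0$. If $g_0=0$, then $a_2=-\frac12a_1$ and $f_0=\frac34f_1(\xi^2-4c)$. For $f_1=0$ no
condition is left. For $f_1\ne0$, (S4) gives $e=\frac16\xi(4c-33\xi^2)$, and (S6) becomes
$\xi(\xi^2-4c)(9\xi^2-4c)=0$. The solution $\xi=0$ completes the family found for $g_0\ne0$.

{\it Case $(3,2)$}:\, We show that this case does not occur. If $\xi=0$, then $a_1=0$,
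$e=-3a_2$ and $g_0=-ca_2$, and (S4) gives $a_2=0$. Then $f_0=0$ by (S6$^*$), whereas
$2f_0=35c^2\neq0$ by (S5). So take $\xi=1$, and write $c=6x$, $a_2=w$. Then
\begin{gather*}
a_1=13x+2\,,\qquad f_1=-3a_1\,,\qquad g_1=-18x^2\,,\qquad 2e=29x-2-6w\,,\\
g_0=3x(29x-2-2w)\,,\qquad 2f_0=3(420x^2+34x-4-w)\,.
\end{gather*}
The conditions (S4), (S6), (S6$^*$) become
\begin{align*}
(62x+10)w+19x^2-188x-20&=0\,,\\
w^2-(342x^2+29x-4)w+1809x^3+142x^2-16x&=0\,,\\
10w^2-(176x-14)w-11340x^3-77x^2-8x+4&=0\,.
\end{align*}
Use the first equation to eliminate $w$ from the third, and from the third minus ten times the
second. This gives
\begin{align*}
484344x^5+157185x^4+37402x^3+500x^2-976x-80&=0\,,\\
31494x^4-4228x^3-1413x^2+14x+8&=0\,.
\end{align*}
Modulo 17 these polynomials keep their degrees, and the Euclidean algorithm has the monic
remainders $x^2+5x+7$, $x+7$, $1$. So they have no common zero.

{\it Case $(3,3)$}:\, Take $f_2=g_2=1$, $b=3\xi$, $c=3\eta$, and put $p=\xi\eta$,
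$s=\xi^3+\eta^3$. Then $f_1=-6\phi$, $a_1=2\xi\phi$, $f_0=-3F$ and $g_0=-3G$, where
$$\phi=\xi^2+3\eta\,,\quad F=\rho\xi-\nu\eta^2\,,\quad G=\rho\eta-\nu\xi^2\,,\qquad
\rho=2s-5p-15\,,\quad \nu=p+47\,.$$
The conditions (S4) and (S6) are
\begin{equation}\label{c33}
\phi(e+4\xi\phi)+\xi F+2G=0\,,\qquad F(e+\xi\phi)-9\phi G=0\,.
\end{equation}
Their left-hand sides equal $\xi^2K_1+\eta K_2$ and $\xi K_3-\eta^2K_4$, with the symmetric
coefficients
\begin{align*}
K_1&=e+6s+17p-109\,, & K_3&=\rho(e+s-6p)+\nu(9s+27p-p^2)\,,\\
K_2&=3e+4s-5p^2-21p-30\,, & K_4&=\rho(p+27)+\nu(e+12p)\,.
\end{align*}
If $\xi^3\ne\eta^3$, then \eqref{c33} and its counterpart force all the $K_j$ to vanish. From
$K_1=K_2=0$ we get $e=109-6s-17p$ and $14s=297-72p-5p^2$. Then $K_4=0$ and $K_3=0$ become
\begin{gather*}
5p^3+322p^2+2841p-416=0\,,\\
-10s^2+(716-12p)s-p^3+95p^2+1069p-1635=0\,.
\end{gather*}
Modulo 3 we have $s\equiv-p^2$. The two polynomials in $p$ reduce, without loss of degree, to
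$2p^3+p^2+1$ and $-p(p^3+p^2-1)$, which are coprime. Hence $\xi^3=\eta^3$, and a scaling by
cube roots of unity makes $\xi=\eta$.

Now $F=G=(3\xi+1)(\xi-5)\phi$. If $\phi=0$, then \eqref{c33} holds for every $e$. Otherwise it
says that $e=10+33\xi-4\xi^2-7\xi^3$ and $(3\xi+1)(\xi-5)(\xi^2-1)(3\xi+5)=0$.

\medskip
The solutions are collected in Table 1.

\begin{table}[ht]
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|c|c|l|}\hline
No. & $d_+,d_-$ & $b,\,c$ & $a_1,\,a_2$ & $f_0,\,f_1,\,f_2$ & $g_0,\,g_1,\,g_2$ & Conditions\\ \hline
1 & $1,1$ & $2,2$ & $0,0$ & $0,0,0$ & $0,0,0$ & \\
2 & $1,1$ & $2,2$ & $-2e,e$ & $3e,0,0$ & $0,0,0$ & \\
3 & $1,1$ & $2,2$ & $-2e,-2e$ & $6e,0,0$ & $6e,0,0$ & \\ \hline
4 & $2,0$ & $2,0$ & $t,\,2c_1-2t$ & $0,-2,0$ & $0,0,0$ & $e=-2t$\\
5 & $2,0$ & $2,0$ & $-2e,\,2c_1+10e$ & $-6e,-2,0$ & $0,0,0$ & \\ \hline
6 & $2,1$ & $2,1$ & $4,-2$ & $0,-2,0$ & $0,0,0$ & $e=-8$\\
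7 & $2,1$ & $2,3$ & $4,-2$ & $12,-2,0$ & $0,0,0$ & $e=-2$\\
8 & $2,1$ & $2,2$ & $2,-2e$ & $2e+8,-2,0$ & $4e-2,0,0$ & $e^2-e+7=0$\\ \hline
9 & $2,2$ & $6,6$ & $30,30$ & $0,-18,0$ & $g_j=f_j$ & $e=-60$\\
10 & $2,2$ & $6,6$ & $6,6$ & $216,-18,0$ & $g_j=f_j$ & $e=24$\\ \hline
11 & $3,0$ & $0,0$ & $0,\,t$ & $3c_1^2,-3c_1,1$ & $0,0,0$ & $ec_1=0$\\
12 & $3,0$ & $3,0$ & $2t,\,-2t(e+6)$ & $3t(e+4t),-6t,1$ & $0,0,0$ & $c_1=2t-2$,\\
 & & & & & & $t(e+t)(e+4t)=0$\\ \hline
13 & $3,1$ & $6,-3$ & $0,0$ & $0,0,1$ & $0,0,0$ & \\
14 & $3,1$ & $0,1$ & $0,-2e$ & $24,-8,1$ & $2e,0,0$ & \\
15 & $3,1$ & $6,1$ & $\frac{64}3,-\frac{32}3$ & $0,-32,1$ & $0,0,0$ & $e=-\frac{128}3$\\
16 & $3,1$ & $6,9$ & $64,-32$ & $2304,-96,1$ & $0,0,0$ & $e=-32$\\ \hline
17 & $3,3$ & $0,0$ & $0,0$ & $0,0,1$ & $0,0,1$ & \\
18 & $3,3$ & $-9,-9$ & $0,0$ & $0,0,1$ & $0,0,1$ & \\
19 & $3,3$ & $3\xi,3\xi$ & $2\xi\phi,\,2\xi\phi$ & $-3F,-6\phi,1$ & $g_j=f_j$ &
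$\xi\in\{\pm1,-\frac53,-\frac13,5\}$\\ \hline
\end{tabular}
\end{center}
\caption{The systems \eqref{T4} of degree $d=d_++d_-\ge2$. Throughout, $b_1=-b/d_+$, and
$c_2=-c/d_-$ when $d_->0$. Parameters that are not fixed are arbitrary. In No.~19,
$\phi=\xi(\xi+3)$, $F=(3\xi+1)(\xi-5)\phi$ and $e=10+33\xi-4\xi^2-7\xi^3$.}
\end{table}

\begin{theorem}\label{main}
Every parameterization of an equation \eqref{class} is either elementary, or equivalent to one
of the systems \eqref{T1}, \eqref{T3}, or equivalent to a system of Table 1. Conversely, each
of these systems is a parameterization of an equation \eqref{class}. In particular the
possible degrees are $1,2,3,4,6$, and for $(A,B,C,D)$ outside a proper algebraic subset of
$\C^4$ there are exactly 20 parameterizations.
\end{theorem}
\begin{proof}
Lemma~\ref{types} and Sections 3.1--3.3 exhaust all cases. The converse holds because every
coefficient of the required identity has been imposed. Once the remaining scalings are used,
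each non-elementary family has at most one parameter: Table 1 contains 14 families and 13
isolated systems, and \eqref{T1}, \eqref{T3} contain four families and two isolated systems.
Equivalence restores two parameters. So the equations concerned form a set of dimension at
most 3, and a generic equation has only its 20 elementary parameterizations.
\end{proof}

The equation belonging to a line of Table 1 is \eqref{meq} with $\alpha=a$, and with
$\beta,\gamma,\delta$ given by \eqref{bgd} at $\sigma=0$. For example, the two conjugate
systems of No.~8 both parameterize $y'''=2yy''+24y'^2+8y^2y'+10y^4$.

\sect{4. Parameterizations of the Chazy and Chazy XII equations}

Put $Q=y^2-6y'$, $R=y^3-9yy'+9y''$ and $\kappa=1-9K=k^2/(k^2-36)$. Then \eqref{xii} is
equivalent to the system of Ramanujan type (cf.~\cite{BC})
\begin{equation}\label{ram}
y'=\tfrac16(y^2-Q)\,,\qquad Q'=\tfrac23(yQ-R)\,,\qquad R'=yR-\kappa Q^2\,.
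\end{equation}
We call $k$ {\it admissible} if $k=\infty$, or if $k\in\C\setminus\{0\}$ and $1/k$ is not a
rational number with denominator at most 6. Every real $k>6$ is admissible.

\subsect{4.1. The number of parameterizations}

The lines of Table 1 that belong to \eqref{xii} can be recognized from their critical values.
This rests on the following lemma, whose case $k=\infty$ is familiar from Nesterenko's
work~\cite{Nesterenko}.

\begin{lemma}\label{surf}
Let $k$ be admissible, and give $y,Q,R$ the weights $1,2,3$. The only irreducible weighted
homogeneous surface invariant under \eqref{ram} is $R^2=\kappa Q^3$.
\end{lemma}
\begin{proof}
The planes $Q=0$ and $R=0$ are not invariant. The function $s=R^2/(\kappa Q^3)$ satisfies
$s'=2(s-1)R/Q$, so $s=1$ is the only invariant surface whose equation is free of $y$. On any
other invariant surface, $x=yQ/R$ is an algebraic function of $s$ satisfying
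$$2(s-1)\frac{dx}{ds}=-\frac{x^2}6+\Big(\frac1s-\frac23\Big)x-\frac1{6\kappa s}\,.$$
The substitution $x=12(s-1)\chi_s/\chi$ turns this Riccati equation into
$$24(s-1)^2\chi_{ss}+(s-1)\Big(32-\frac{12}s\Big)\chi_s+\frac{\chi}{6\kappa s}=0\,,$$
a Fuchsian equation with exponent differences $\frac12,\frac1k,\frac13$ at $0,1,\infty$.

By Kimura's theorem~\cite{Kimura}, the Riccati equation can have an algebraic solution in only
two situations. In the first, a sum of the three differences with some choice of signs is an
odd integer, and then $1/k$ has denominator 6. In the second, the differences appear in
Schwarz's list up to order, signs and addition of integers. In that list the pair
$\frac12,\frac13$ is completed only by $\frac12,\frac13,\frac14,\frac15$ or $\frac25$. Neither
situation arises for admissible $k$.
\end{proof}

\begin{theorem}\label{count}
The Chazy equation has exactly 19 parameterizations, of which $10,3,3,1,2$ have degrees
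$1,2,3,4,6$ respectively. For finite admissible $k$, the Chazy XII equation has exactly 29, of
which $17,4,5,1,2$ have these degrees.
\end{theorem}
\begin{proof}
{\it Elementary systems}:\, For \eqref{xii} one has $\delta=(6e-1)[K(6e-1)-e^2]$. The roots are
$\frac16$ and $e_\pm=2/(6\pm k)$, and they are distinct except that $e_\pm=0$ for $k=\infty$.
The values of $\mu$ in (iv) are $\frac23,\frac56$ for $e=\frac16$, and $e$, $2-4e$ for
$e=e_\pm$. The last two differ because $k\ne\pm1$. So Proposition~\ref{elem} gives 20 systems
for finite $k$, and $2+2+2+4+2=12$ for $k=\infty$.

{\it Critical values}:\, The map $(y,y',y''):\C^3\to\C^3$ intertwines the local flows. Hence
each component of its critical locus is invariant, and so is the closure of its image. Fix
generic values of $y$ and $y'$. They define a smooth curve, on which the critical points of
$y''$ are the critical points of the map. By Lemma~\ref{surf}, all of them satisfy
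$R^2=\kappa Q^3$. In other words, the critical values of $m'$ on the curve have the form
\begin{equation}\label{crit}
\omega(y,m)\pm c_0\,Q^{3/2}\,,\qquad \omega\in y\,\C[y,m]\,,\quad c_0\in\C\setminus\{0\}\,,
\end{equation}
where $Q=(1-6e)y^2-6m$. This form is preserved by equivalence, with $Q$ remaining a linear
combination of $y^2$ and $m$ that involves $m$. It may therefore be tested on the normalized
systems. Note that $Q$ is proportional to $m$ exactly when the original system has
$e=\frac16$.

The two values \eqref{crit} are conjugate over $\C(y,m)$. So no critical value is rational in
$y,m$, and the number of critical points, with multiplicity, is even. A rational critical value
occurs at $v=0$ in \eqref{T1} and at $u=0$ in \eqref{T3}. One also occurs in Nos.~4, 5, where
$m'$ is quadratic in $u$, and in Nos.~9, 10, where $m'$ is quadratic in $u+v$. Nos.~6--8 have
three critical points. All these systems are excluded.

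In Nos.~1--3 the critical values are $aym\pm2[m(f_0y^2+bm)(g_0y^2+cm)]^{1/2}$. This forces
$Q\propto m$ and $f_0=g_0=0$, which leaves No.~1.

In Nos.~13--16 let $y\to0$ with $m=1$. Then all critical values of $u^3+bu+c/u$ must have the
same square. These squares are $\frac49(b^2w+4bc+4c^2/w)$, where $3w^2+bw-c=0$, and they agree
only if $b^2+12c=0$. This leaves No.~13. Its critical values are multiples of $m^{3/2}$, so
again $Q\propto m$.

In Nos.~17--19 the plane $u=v$ is critical. On it $m=u^2$, and $Q^3$ is the square of a cubic
form in $y,u$. Hence $Q\propto m$ and $m'-\omega\propto u^3$, which gives $f_0=0$. In terms of
$w=u+v$ we now have $m'=w^3+f_1yw^2+(b-3)mw+(a-2f_1)ym$. The squared difference of the critical
values of this cubic is proportional to $[f_1^2y^2-3(b-3)m]^3$. Therefore $f_1=0$, which leaves
Nos.~17 and 18.

{\it Nos.~1, 13, 17, 18}:\, In these systems $e$ is arbitrary, $\alpha=\gamma=\delta=0$ and
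$\beta\ne0$. Equation \eqref{xii} at $e=\frac16$ has
$(\alpha,\beta,\gamma,\delta)=(\frac53,\frac23-4\kappa,-\frac59,0)$. By \eqref{shift}, it is
reached in exactly one way: scale $y$ so that $\beta=-4\kappa$, choose $e=-\frac16$, and shift
by $\lambda=\frac13$. This gives four parameterizations, of degrees $2,4,6,6$.

{\it Nos.~11, 12}:\, Here $R$ is a cubic in $u$ over $\C[y,m]$, with constant leading
coefficient and critical values $\pm(\kappa Q^3)^{1/2}$. After removing the quadratic term and
rescaling $u$, we get a unique linear form $\tau=u+\mu y$ with $R=4\tau^3/\kappa-3Q\tau$. Under
this substitution \eqref{ram} lifts to a polynomial system in $y,\tau,Q$, with
$$\tau'=\tfrac13(y\tau-2\tau^2+\kappa Q)\,.$$
Since $d_-=0$, the plane $u=0$ is invariant, and so is its image, the curve
$\tau-\mu y=m_e=0$. Conversely, by Lemma~\ref{blow}, every invariant curve of this form gives a
parameterization with $(d_+,d_-)=(3,0)$, and the parameterization determines $(e,\mu)$.

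Such a curve is invariant exactly when it is a component of the preimage of an invariant curve
$m_e=m_e'=0$. This means that $e$ is a root and
$$4\mu^3/\kappa-3(1-6e)\mu=(1-6e)(1-3e)\,.$$
For $e=\frac16$ we get $\mu=0$. For $e=e_\pm$ we have $(1-3e)^2=\kappa(1-6e)\neq0$, and so
$\mu=1-3e$ or $\mu=-\frac12(1-3e)$. Hence there are five systems of degree 3 for finite $k$,
and three for $k=\infty$. The totals are $20+4+5=29$ and $12+4+3=19$.
\end{proof}

\subsect{4.2. The systems that are not of Darboux-Halphen form}

For a gDH system, the constant vector field $Z=\sum\partial/\partial w_i$ satisfies
$[Z,X]=2E$. Hence $Zy'=2y$, $Zy''=6y'$ and $Zy'''=12y''$. Applying $Z$ to \eqref{xii} gives
$Zy=6$, and then $ZQ=ZR=0$. So $Q$ and $R$ are polynomials in two linear forms complementary
to $y$. This is possible only in Types 2 and 4 with $e=\frac16$. Among the elementary systems
of Type 4 it further requires $f_0=0$ and $a=\frac23$, because $R=9m'-6ym$.

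Seven systems of Theorem~\ref{count} remain. They are (iii) with $e=\frac16$, (iv) with
$(e,\mu)=(\frac16,\frac23)$, the system of degree 3 with $\mu=0$, and those coming from
Nos.~1, 13, 17 and 18. For $k=\infty$ they are the seven cases of~\cite[Table 1]{CA}. That list
is thus complete among gDH systems even for arbitrary complex parameters and without the
holomorphy assumption.

The other twelve parameterizations of the Chazy equation are shown in Table 2. The first ten
come from Proposition~\ref{elem}. For the last two, recall that \eqref{dh} implies
$y'=2(w_1w_2+w_2w_3+w_3w_1)$ and $y''=12w_1w_2w_3$. It follows that $\tau=3w_1-\frac12y$
satisfies $R=4\tau^3-3Q\tau$. The values $\mu=-\frac12$ and $\mu=1$ then make $u$ proportional
to $w_1$ and to $w_2+w_3$.

\begin{table}[ht]
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|c|c|}\hline
$d$ & $u$ & $v$ & $y'$ & $u'$ & $v'$\\ \hline
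1 & $y'/y$ & $y''/y^2$ & $yu$ & $yv-u^2$ & $2yv-3u^2-2uv$\\
1 & $y'/y$ & $(yy''-\frac12y'^2)/y^3$ & $yu$ & $yv-\frac12u^2$ & $2yv-2u^2-3uv$\\
1 & $y'/y$ & $y''/y'$ & $yu$ & $u(v-u)$ & $2yv-3yu-v^2$\\
1 & $Q/y$ & $R/Q$ & $\frac16y(y-u)$ & $\frac16u(3y+u-4v)$ & $\frac13v(y+2v)-yu$\\
1 & $y''/y'$ & $y'/u$ & $uv$ & $u(2y-u-3v)$ & $v(2u+3v-2y)$\\
1 & $y''/y'-2y$ & $y'/u$ & $uv$ & $-u(2y+u+5v)$ & $v(4y+2u+5v)$\\
1 & $y+4R/Q$ & $Q/u$ & $\frac16(y^2-uv)$ & $\frac16u(u-25v)$ & $\frac16v(5y-2u+25v)$\\
1 & $Q'/Q$ & $y'/u$ & $uv$ & $\frac13u(5y-3u-10v)$ & $\frac23v(3u+5v-2y)-\frac16y^2$\\
1 & $y''/y'-\frac13y$ & $-Q/(6u)$ & $\frac16y^2+uv$ & $\frac13u(4y-3u-10v)$ &
$\frac23v(3u+5v-2y)+\frac16y^2$\\ \hline
2 & $\sqrt{y'}$ & $y''/y'$ & $u^2$ & $\frac12uv$ & $2yv-3u^2-v^2$\\ \hline
3 & $w_1$ & $y'/u$ & $uv$ & $u(y-2u-\frac12v)$ & $6u(2u-y)+v(8u-y+\frac12v)$\\
3 & $w_2+w_3$ & $y'/u$ & $uv$ & $u(2u+v-y)$ & $(3y-6u-v)(2u+v-y)$\\ \hline
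\end{tabular}
\end{center}
\caption{The parameterizations of $y'''=2yy''-3y'^2$ that are not gDH systems.}
\end{table}

The second and third columns also solve the systems. Let $E_2,E_4,E_6$ be Ramanujan's three
Eisenstein series, and $\vartheta_2,\vartheta_3,\vartheta_4$ the null theta functions. One
substitutes
$$y=\pi iE_2(z)\,,\quad Q=(\pi i)^2E_4(z)\,,\quad R=(\pi i)^3E_6(z)\,,\quad
w_j=2\,\frac{d}{dz}\log\vartheta_{j+1}(0|z)\,.$$
Three-parameter families of solutions follow from the $\mathrm{SL}_2(\C)$ symmetry of the Chazy
equation, and hypergeometric forms from the formulas of~\cite[\S4]{CA}.

\sect{5. Concluding remarks}

We have determined every way in which an equation of the Chazy class can be solved by a linear
combination of the variables of a three-dimensional homogeneous quadratic system. The
Darboux-Halphen parameterizations of~\cite{CA} account for seven of the 19 possibilities for
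the Chazy equation, and for all those of degree greater than 3.

Theorem~\ref{main} holds for every value of $k$, but we have made the count only for
admissible $k$. For other values further systems do appear. By \eqref{bgd} and \eqref{shift},
No.~9 shifted by $\lambda=132$ becomes, after rescaling $y$, a parameterization of degree 4 of
\eqref{xii} with $k=2$. In the same way No.~19 with $\xi=5$ and $\lambda=1760$ gives one of
degree 6 for $k=\frac32$, a value that arises in the theory of flat
$(2,3,5)$-distributions~\cite{Randall}. Neither is a gDH system, since $f_1\neq0$.
Inhomogeneous systems, and scalar equations that cannot be solved polynomially for $y'''$, are
not covered by the present classification.

\end{document}
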